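# Computing Lyapunov spectra with randomly kicked Gram–Schmidt orthonormalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a continuous Gram–Schmidt method whose computed Lyapunov exponents are stable against persistent numerical errors. The frame is complex and receives a random kick of size $\sigma$ once per unit time. Take any bounded Jacobian, any orthonormal initial frame, any stability parameter $\beta>0$, and errors of size $\varepsilon$ that may depend on the whole past. We prove that the computed partial sums of exponents lie within $5d^{3/2}\varepsilon/\sigma$, plus an explicit finite-time term, of values that depend on neither the frame nor the errors. These values are upper bounds for the true sums. For every ergodic system they decrease to the true sums as $\sigma\to0$. No integral separation or hyperbolicity is assumed. Examples show that the unkicked method can fail and that the order $\varepsilon/\sigma$ is optimal up to a logarithm.

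## 1. Introduction

The Lyapunov spectrum measures how fast a flow stretches infinitesimal lengths, areas and volumes. Let $\dot x=v(x)$ be a differential equation in $\mathbb R^d$, and let $M_y(t)$ be its tangent map along the orbit of $y$. Thus $\dot M=JM$ and $M(0)=I$, where $J=\partial v/\partial x$. For an invertible matrix $A$ with singular values $\mu_1\ge\dots\ge\mu_d$ write

$$s_m(A)=\log\|\wedge^mA\|=\log(\mu_1\cdots\mu_m),\qquad s_0=0 .$$

**Theorem (Oseledec [1]).** *Let $\nu$ be an ergodic probability measure with compact support. There are numbers $\lambda_1\ge\dots\ge\lambda_d$ such that, for $\nu$-almost every $y$ and in $L^1(\nu)$,*

$$\lim_{t\to\infty}\frac1t s_m(M_y(t))=\Gamma_m:=\lambda_1+\dots+\lambda_m. \tag{1}$$

Benettin et al. [2] and Shimada and Nagashima [3] compute these limits by repeatedly orthonormalizing $k$ tangent vectors. Goldhirsch et al. [4] turn the procedure into a differential equation. Christiansen and Rugh [5] add a restoring term of strength $\beta$. They show that almost every initial frame yields $\lambda_1,\dots,\lambda_k$, and that orthonormality is linearly stable if $\beta>-\lambda_k$. Bridges and Reich [6] preserve orthonormality by geometric integration. Shah and Tiomkin [7] dispense with the frame and obtain the sums of the positive and of the negative exponents from a Riccati equation.

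An orthonormal frame does not guarantee correct exponents, because an arbitrarily small perturbation can change the spectrum by a finite amount (Bochi and Viana [8]). Existing error analyses therefore assume uniform structure. Dieci and Van Vleck [9] bound the error for regular linear systems with stable exponents, which for a simple spectrum means integral separation. Noethen [10] proves convergence with decreasing step sizes when the exponents are stable, or when the system is strongly fast invertible and the local errors are summable. A general ergodic system satisfies none of these uniformity conditions.

Random perturbations behave better. Millionshchikov [11] and Cong [12] study exponents under small noise and compare them with averages over time blocks. Ledrappier and Young [13] prove that the exponents of a stationary cocycle are recovered in the zero-noise limit, provided the noise has a controlled conditional density. Froyland et al. [14] extend this to non-invertible matrices. These limit theorems give no rate. For non-stationary independent products, Gorodetski and Kleptsyn [15] show that the growth follows a deterministic sequence. For a single matrix, Banks et al. [16] use complex noise to regularize the computation of eigenvalues.

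Here we build complex noise into a system of Christiansen–Rugh type and extend its stability from the frame to the exponents. The main result is a finite-time error bound with explicit constants, valid along every orbit and for errors that react to the computation. The bias caused by the noise has a known sign, and it vanishes under integral separation. To our knowledge no such bound was available for a Gram–Schmidt method.

## 2. Kicked Gram–Schmidt orthonormalization

Let $J(t)$ be a bounded measurable real matrix function, for instance the Jacobian along an exact or a computed orbit. Choose the unit of time so that the operator norm satisfies $\|J(t)\|\le1$. Denote the transition matrix by $M(t,s)$, and put $M_n=M(n+1,n)$.

A frame is a complex $d\times k$ matrix $E=(e_1,\dots,e_k)$ of rank $k$. Its Gram matrix is $G=E^*E$. Given $\beta>0$, let $L$ be the upper triangular matrix with real diagonal that solves

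$$GL+L^*G=E^*(J+J^T)E+2\beta(G-I). \tag{2}$$

There is exactly one solution. Indeed, if $G=R^*R$ is the Cholesky factorization, then (2) prescribes the Hermitian part of the triangular matrix $RLR^{-1}$, which has the same diagonal as $L$.

Let $\Xi_0,\Xi_1,\dots$ be $d\times d$ matrices whose rows are all independent and uniformly distributed on the unit sphere of $\mathbb C^d$. The *kicks* are $H_n=I+\sigma\Xi_n$. The augmented system is

$$\begin{aligned}
\dot E&=JE-EL+\eta(t),\\
\dot\Lambda_m&=L_{mm}+\eta_m(t), && m=1,\dots,k,\\
E(n+)&=H_nE(n), && n=0,1,2,\dots,
\end{aligned}\tag{3}$$

with $\Lambda(0)=0$. The kicks act only on the frame, and $J$ does not depend on them.

The terms $\eta$ and $\eta_m$ represent numerical errors. We call them *errors of size $\varepsilon$* if $\|\eta(t)\|\le\varepsilon$, $|\eta_m(t)|\le\varepsilon$, and each $\Xi_n$ is independent of the joint history of errors and kicks before time $n$. They may be systematic, or even chosen by an adversary who knows all of $J$ and every kick made so far.

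This covers ordinary integrators. Suppose $v$ is smooth and the computed orbit is bounded. Use a one-step method of order $p$, with step $h$ dividing 1 and rounding error $u$ per step. Interpolate each step by the exact local solution plus a linear correction, and count the rounding of a kick with the following step. The result solves (3) with $\varepsilon=O(h^p+u/h)$.

For $\sigma=\varepsilon=0$ and a real orthonormal frame, (3) has the same solutions as the system in [5]. For any other frame, (2) then gives $G(t)-I=e^{-2\beta t}(G(0)-I)$, so no threshold for $\beta$ arises. Prescribing the decay of a constraint in this way is Baumgarte's device [17].

Let $M^\sigma(t,s)$ be the transition matrix with the kicks at times in $[s,t)$ inserted. For integer $N$ we have $M^\sigma(N,0)=M_{N-1}H_{N-1}\cdots M_0H_0$. Writing $\langle\cdot\rangle$ for expectation, set

$$S_m=\Lambda_1+\dots+\Lambda_m,\qquad \Gamma_m^\sigma(N)=\frac1N\big\langle s_m(M^\sigma(N,0))\big\rangle .$$

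The number $\Gamma^\sigma_m(N)$ involves neither the frame, nor $\beta$, nor the errors. At $\sigma=0$ it is the true finite-time sum of exponents.

We call $J$ *integrally separated* if some time-dependent change of basis, bounded together with its inverse, makes $M(t,s)$ diagonal with positive entries satisfying $a_i(t,s)\ge ce^{c(t-s)}a_{i+1}(t,s)$ for $t\ge s$ and some $c>0$. This is equivalent to the usual definition [18].

**Theorem 1.** *Let $\beta>0$, $0<\sigma\le\sigma_*:=(1-e^{-2\beta})/(40\sqrt d)$ and $0\le\varepsilon\le\sigma$. Fix $m\le k$ and put $b=m\log(20d/\sigma)$. For every $J$ with $\|J\|\le1$, every orthonormal initial frame and all errors of size $\varepsilon$, the following hold.*

*(a) The solution of (3) exists for all time, and $\|G(t)-I\|\le\sigma/(8\sigma_*)$.*

*(b) For every integer $N\ge1$ and $0<\delta<1$, with probability at least $1-\delta$,*

$$\left|\frac{S_m(N)}N-\Gamma_m^\sigma(N)\right|\le 5d^{3/2}\frac\varepsilon\sigma+b\left(\frac1N+\sqrt{\frac{\log(2/\delta)}{2N}}\right). \tag{4}$$

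*(c) $\Gamma^\sigma_m(N)$ is nondecreasing in $\sigma$, and in particular $\Gamma^\sigma_m(N)\ge\Gamma^0_m(N)$. For each integer $T$ dividing $N$,*

$$-\frac bT\le\Gamma^\sigma_m(N)-\frac1N\sum_{0\le j<N/T}s_m\big(M(jT+T,jT)\big)\le m\sqrt d\,\sigma e^{2T}. \tag{5}$$

*(d) If $J$ is integrally separated, there are $\sigma',C>0$ depending only on $J$ such that $\Gamma^\sigma_m(N)-\Gamma^0_m(N)\le C/N$ for $\sigma\le\sigma'$.*

The proof is in the appendix. Take $\sigma=\sqrt\varepsilon$ and $\delta=N^{-2}$. By the Borel–Cantelli lemma, any two runs along the same orbit almost surely agree asymptotically to within $10d^{3/2}\sqrt\varepsilon$. Moreover, almost surely,

$$\liminf_{t\to\infty}\frac{S_m(t)-s_m(M(t,0))}t\ge-5d^{3/2}\sqrt\varepsilon . \tag{6}$$

Under integral separation one can keep $\sigma$ fixed. Then (b) and (d) give an asymptotic error $O(\varepsilon)$, so the kicks cost nothing in order of accuracy.

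By (5), the limit of $\limsup_N\Gamma^\sigma_m(N)$ as $\sigma\to0$ equals the limit as $T\to\infty$ of the upper limits of the block averages. This is the upper central exponent of $\wedge^mM$ [18]. The method thus has a definite limit even on orbits for which (1) fails. For typical orbits of an ergodic measure that limit is $\Gamma_m$. The next theorem shows this, and also allows errors in the orbit itself.

**Theorem 2.** *Let $\partial v/\partial x$ be Lipschitz with norm at most 1, and let $\nu$ be as in (1). Take any $\beta>0$ and any orthonormal initial frame.*

*(a) Fix $\alpha>0$ and let $0<\varepsilon\le\sigma_*^2$. Evaluate $J$ along a path with $|\dot x-v(x)|\le\varepsilon$ such that*

$$\limsup_{t\to\infty}\left|\frac1t\int_0^tf(x(s))\,ds-\int f\,d\nu\right|\le\varepsilon^\alpha \tag{7}$$

*for every bounded 1-Lipschitz $f$. With $\sigma=\sqrt\varepsilon$ and errors of size $\varepsilon$, almost surely*

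$$\limsup_{t\to\infty}\left|\frac{\Lambda_m(t)}t-\lambda_m\right|\le\omega(\varepsilon),\qquad m=1,\dots,k .$$

*Here $\omega$ depends only on $v,\nu,\alpha$, and $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. Suppose also that $\lambda_1,\dots,\lambda_k$ are simple, and that for each $\gamma>0$ the quantity*

$$p(T)=\nu\{y:\ \max_i|s_i(M_y(T))-T\Gamma_i|>\gamma T\} \tag{8}$$

*decays exponentially in $T$. Then $\omega(\varepsilon)\le C\varepsilon^c$ for some $C,c>0$.*

*(b) For $\nu$-almost every $y$ the following holds with $J$ evaluated along the orbit of $y$. Let the errors on $[n,n+1)$ have size $\varepsilon_n\le\sigma_*$, and let the $n$th kick have amplitude $\sigma_n\le\sigma_*$. If $\sigma_n\to0$, $\varepsilon_n/\sigma_{n+1}\to0$ and $\log(1/\sigma_n)=O(\log n)$, then almost surely*

$$\lim_{t\to\infty}\frac{\Lambda_m(t)}t=\lambda_m,\qquad m=1,\dots,k .$$

Condition (7) asks that the computed orbit have nearly the right statistics. It need not shadow a true orbit. Some hypothesis of this kind is necessary, since the path might follow a periodic orbit with different exponents.

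Part (b) applies, for example, to linear systems with a known ergodic driving. The errors may tend to zero arbitrarily slowly, because one can take $\sigma_{n+1}=\min\{\sigma_*,\sqrt{\varepsilon_n}+1/(n+1)\}$. The kicks thus replace the stability and summability hypotheses of [10].

## 3. Examples

We consider two examples, both analytically. In each, $k=1$.

The first shows that kicks are needed. Take a flow $\dot y=w(y)$ with an ergodic measure $\nu$ whose compact support contains an equilibrium $y_*$ and at least one other point. The Lorenz attractor is the standard case. Add a scalar equation $\dot z=c(y)z$, with $c$ smooth and

$$\int c\,d\nu=\lambda_1-1,\qquad c(y_*)>\|Dw(y_*)\|+1 .$$

This is possible because $\nu(\{y_*\})=0$. On $z=0$ the Jacobian is $\operatorname{diag}(Dw,c)$, so the top exponent is still $\lambda_1$.

Let $\sigma=0$. A typical orbit makes arbitrarily long visits to a neighbourhood of $y_*$ in which the $z$ direction dominates. At the start of a sufficiently long visit, an error of size $\varepsilon$ can ensure that $e_1$ has a $z$ component at least of order $\varepsilon$. By the end of the visit $e_1$ is so close to the $z$ axis that a second such error places it on the axis. The axis is invariant, so $\Lambda_1(t)/t\to\lambda_1-1$ in the original time unit.

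This happens for every $\varepsilon>0$, every $\beta$ and every initial frame. The errors can be taken tangent to the unit sphere, so the example applies equally to the system in [5]. It persists when $\sigma/\varepsilon$ is sufficiently small, since errors of size $O(\sigma)$ can undo each kick within one time unit. The kicks must therefore be at least comparable to the errors.

The second example tests (4). Let $d=2$ and $\beta=1$. Fix a small constant $\theta$, and for small $\sigma$ choose the integer $n$ with $\theta/e<\sigma e^n\le\theta$. Let $J$ have period $2n+2$ and equal

$$\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}0&0\\0&-1\end{pmatrix},\qquad\frac12\begin{pmatrix}0&0\\1&-1\end{pmatrix}$$

on $[0,n)$, $[n,2n)$ and $[2n,2n+2)$ respectively. The Floquet multipliers are $1$ and $e^{-1}$, so $\lambda_1=0$.

Write $e_1=(p,q)$ and start with $p=q$. Without perturbations, $q/p$ is the periodic function $U$ that equals $e^t$, $e^{2n-t}$ and $1$ on the three intervals. Put $r=q/(pU)-1$. The unperturbed flow preserves $r$ on the first two intervals and divides it by $e$ on the third. While $|r|\le1/2$, a kick or one time unit of errors changes $r$ by $O(\sigma U)$. These changes sum to $O(\theta)$ over a period. For small $\theta$ it follows that $|r|\le1/2$ at all times. Hence $|p|$ is comparable to $1/U$, and $\sigma|e_1|/|p|\le1/2$.

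The first row of $J$ vanishes, so $\Lambda_1+\log|p|$ changes only through errors and kicks. Choose $\eta=(-\varepsilon p/|p|,0)$, with no error in $\dot\Lambda_1$. This lowers the quantity at rate $\varepsilon/|p|$, and hence by at least $c\varepsilon/\sigma$ per period. A kick with first row $\xi$ adds $\log|1+\sigma\xi e_1/p|$, which is bounded and has conditional mean zero by Jensen's formula. Almost surely, therefore,

$$\limsup_{t\to\infty}\frac{\Lambda_1(t)}t\le-\frac{c\,\varepsilon}{\sigma\log(1/\sigma)} .$$

Since $\Gamma_1^\sigma(N)\ge\Gamma_1^0(N)\ge0$, the order $\varepsilon/\sigma$ in (4) is optimal up to the logarithm.

The same example explains why the kicks are complex. Remove all errors and take $\xi$ uniform on the real unit circle. The conditional mean of a kick becomes

$$\tfrac12\big\langle\log\big(1-\sigma^2(\xi e_1)^2/p^2\big)\big\rangle\le-\frac{\sigma^2|e_1|^2}{4p^2},$$

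which is at most $-c\theta^2$ once in each period. Real kicks can thus underestimate $\lambda_1$ by $c/\log(1/\sigma)$ even in exact arithmetic, and (6) fails for them.

The cost of the method has the same order as in [5]. Each evaluation takes $O(kd^2)$ operations for $JE$ and $O(k^2d)$ for the remaining terms, including (2). A kick takes $O(kd^2)$ operations once per unit time. Complex arithmetic adds a constant factor.

## Appendix

### A.1. Stability of the frame

Put $\Delta=G-I$. Between kicks, (2) and (3) give

$$\dot\Delta=-2\beta\Delta+\eta^*E+E^*\eta .$$

We have $\|H_n-I\|\le\sigma\sqrt d\le1/40$. While $\|\Delta\|\le1/4$, a kick changes $\Delta$ by at most $2.6\,\sigma\sqrt d$, and the forcing term has norm at most $2.4\,\sigma$. Hence

$$\|\Delta(t)\|\le\frac{2.6\,\sigma\sqrt d}{1-e^{-2\beta}}+\frac{2.4\,\sigma}{2\beta}\le\frac{\sigma}{8\sigma_*}\le\frac18 .$$

This bound includes the values just after kicks. So $\|\Delta\|$ never reaches $1/4$, and Theorem 1(a) follows.

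The frame equation can be written $\dot E=\hat JE-EL$, where $\hat J=J+\eta G^{-1}E^*$ and $\|\hat J-J\|\le1.1\,\varepsilon$. Define

$$W(t)=\exp\Big(\int_0^t\sum_{j\le m}L_{jj}\,ds\Big)\,e_1\wedge\dots\wedge e_m .$$

Since $L$ is triangular, its off-diagonal entries drop out of the derivative of the wedge product. Between kicks, $W$ therefore evolves by the $m$th exterior power of the transition matrix $\hat M$ of $\hat J$.

The matrix $Z=\hat M(t,n)M(t,n)^{-1}-I$ vanishes at $t=n$ and solves $\dot Z=\hat JZ-ZJ+\hat J-J$. Thus $\|Z(n+1)\|\le1.1\,\varepsilon\,(e^{2.03}-1)/2.03\le4\varepsilon$. If $W_n$ denotes the value just before the $n$th kick, we obtain

$$W_{n+1}=\wedge^m(g_nM_nH_n)W_n,\qquad\|g_n-I\|\le4\varepsilon . \tag{A.1}$$

Finally, $|W_0|=1$, and $\|\Delta\|\le1/8$ gives

$$\big|S_m(N)-\log|W_N|\big|\le m\varepsilon N+0.07\,m . \tag{A.2}$$

### A.2. Averages over a kick

We need three estimates. The first is Herman's subharmonicity argument [19]. The second is a complex version, with explicit constant, of a gluing estimate in [14]. The third absorbs the errors.

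**Lemma.** *Let $H=I+\sigma\Xi$ be a kick, $A$ an invertible matrix, and $W\ne0$ a wedge product of $m$ vectors.*

*(i) If $F$ is a matrix-valued polynomial, then $\langle\log\|F(\sigma\Xi_0,\dots,\sigma\Xi_n)\|\rangle$ is nondecreasing in $\sigma\ge0$.*

*(ii) $\langle\log|\wedge^m(AH)W|\rangle\ge s_m(A)+\log|W|-m\log(2d/\sigma)$.*

*(iii) If $\|g-I\|\le\rho\le1/2$, then*

$$\big|\langle\log|\wedge^m(AHg)W|\rangle-\langle\log|\wedge^m(AH)W|\rangle\big|\le d\rho\,\big(\sqrt d/\sigma+2\big).$$

*Proof.* The function $z\mapsto\log\|F(z\Xi_0,\dots,z\Xi_n)\|$ is subharmonic, so its circular means increase with the radius. The joint law of the $\Xi_j$ is invariant under a common phase. This proves (i).

Let $\xi$ be a random unit row and $\zeta$ its first coordinate. For $s<1$ we have $\mathbb P(|\zeta|<s)=1-(1-s^2)^{d-1}$. Thus $\mathbb P(|\zeta|<s)\le ds^2$ for all $s$, and integration gives $\langle\log|\zeta|\rangle\ge-\log(2\sqrt d)$. For a scalar $c$ and a column $w\ne0$, Jensen's formula gives

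$$\langle\log|c+\sigma\xi w|\rangle=\psi(|c|,\sigma|w|),\qquad\psi(r,s)=\langle\log\max(r,s|\zeta|)\rangle . \tag{A.3}$$

The derivatives of $\psi$ satisfy, almost everywhere,

$$0\le\partial_r\psi=\frac{\mathbb P(s|\zeta|<r)}r\le\min\Big(\frac1r,\frac{dr}{s^2}\Big)\le\frac{\sqrt d}s,\qquad0\le s\,\partial_s\psi\le1 . \tag{A.4}$$

For (ii), let $Q=(q_1,\dots,q_m)$ be an orthonormal frame whose wedge product is $W/|W|$. Let the columns of $P$ be the first $m$ right singular vectors of $A$. Then

$$|\wedge^m(AH)W|\ge e^{s_m(A)}\,|W|\,|\det(P^*HQ)| .$$

The mean of $\log|\det P^*(zI+\sigma\Xi)Q|$ is subharmonic in $z$ and depends only on $|z|$. Its value at $z=1$ is therefore at least its value at $0$, which is $m\log\sigma+\langle\log|\det P^*\Xi Q|\rangle$.

By the Cauchy–Binet formula, some set $\mathcal I$ of $m$ rows has $|\det P_{\mathcal I}|\ge d^{-m/2}$. The determinant is affine in each row of $\Xi$. By (A.3), setting the rows outside $\mathcal I$ to zero does not increase its mean logarithm. What remains is $\overline{\det P_{\mathcal I}}\,\det(\Xi_{\mathcal I}Q)$, which is linear in each remaining row. Replace these rows successively by $q_1^*,\dots,q_m^*$, using

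$$\langle\log|\xi w|\rangle\ge\log|q_j^*w|-\log(2\sqrt d).$$

Since $\det Q^*Q=1$, we get $\langle\log|\det P^*\Xi Q|\rangle\ge-m\log(2d)$. This proves (ii).

For (iii), note that $\log|Y|$ equals, up to an additive constant, the average of $\log|a(Y)|$ over unit linear forms $a$. It therefore suffices to treat $a(\wedge^m(AH)W)$. This is a linear combination of minors of $H$, so it is affine in each row.

Replace the rows $h_i$ of $H$ by $h_ig$, one at a time. The other rows are independent of $h_i$. With them fixed, the function has the form $c+h_iw$. If $w=0$, the replacement changes nothing. Otherwise the conditional mean logarithm changes from

$$\psi(|c+w_i|,\sigma|w|)\quad\text{to}\quad\psi(|c+(gw)_i|,\sigma|gw|).$$

By (A.4) the difference is at most $\rho\sqrt d/\sigma-\log(1-\rho)\le\rho(\sqrt d/\sigma+2)$ in absolute value. Summing over the $d$ rows proves (iii). ∎

### A.3. Proof of Theorem 1

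Part (a) was proved in A.1.

*Part (b).* We remove the errors one time unit at a time, as in Lindeberg's replacement method. Fix $N$ and define the deterministic functions

$$V_n(W)=\big\langle\log|\wedge^mM^\sigma(N,n)W|\big\rangle,\qquad0\le n\le N .$$

For $n<N$ write $M^\sigma(N,n)=AH_n$, where $A$ is independent of $H_n$. By Lemma (ii), for every wedge product $W\neq0$,

$$\langle s_m(A)\rangle-m\log\frac{2d}\sigma\le V_n(W)-\log|W|\le\langle s_m(AH_n)\rangle\le\langle s_m(A)\rangle+\frac m{40} . \tag{A.5}$$

Along the actual run, put

$$X_n=V_n(W_n),\qquad X_n'=V_{n+1}\big(\wedge^m(M_nH_n)W_n\big).$$

The vector $W_n$ is determined by the history before time $n$, and $H_n$ is independent of that history. Hence the $X_n'-X_n$ are martingale differences.

The map $\wedge^m(M_nH_n)$ changes $\log|W|$ by at most $1.03\,m$ in either direction. Combine this with (A.5), or with $V_N(W)=\log|W|$ at the last step. Conditionally on the history, $X_n'$ then lies in an interval of length at most

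$$m\log(2d/\sigma)+m/40+2.06\,m\le b .$$

The Azuma–Hoeffding inequality for such differences [20] gives, with probability at least $1-\delta$,

$$\Big|\sum_{n<N}(X_n'-X_n)\Big|\le b\sqrt{\tfrac12N\log(2/\delta)} .$$

By (A.1), $X_{n+1}$ and $X'_n$ differ only by the insertion of $g_n$ in the argument of $V_{n+1}$. Lemma (iii) is uniform in $g$ and $W$, so it applies however the errors were chosen:

$$|X_{n+1}-X_n'|\le4d\varepsilon\big(\sqrt d/\sigma+2\big)\le4.2\,d^{3/2}\varepsilon/\sigma . \tag{A.6}$$

At the last step there is no further kick. There the direct bound $-m\log(1-4\varepsilon)\le8m\varepsilon$ gives (A.6).

Finally, $X_N=\log|W_N|$, and (A.5) gives $|X_0-N\Gamma^\sigma_m(N)|\le m\log(2d/\sigma)+m/40$. Adding these estimates and (A.2) proves (4).

*Part (c).* Monotonicity is Lemma (i). Apply Lemma (ii) to the image under $\wedge^mA'$ of the wedge product of the leading right singular vectors of $A'$. This gives

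$$\langle s_m(AHA')\rangle\ge s_m(A)+s_m(A')-b .$$

Given integers $0=n_0<\dots<n_q=N$, condition on the kicks at $n_1,\dots,n_{q-1}$ and remove all others by Lemma (i). Then apply the last inequality at each remaining kick:

$$N\Gamma^\sigma_m(N)\ge\sum_{i=1}^qs_m\big(M(n_i,n_{i-1})\big)-qb . \tag{A.7}$$

This contains the lower bound in (5).

For the upper bound, write $M^\sigma(n+T,n)$ as $M(n+T,n)$ times the $T$ factors $I+\sigma M(i,n)^{-1}\Xi_iM(i,n)$. Each factor has norm at most $1+\sigma\sqrt d\,e^{2T}$. Subadditivity of $s_m$ completes (5).

*Part (d).* The mechanism is that of Ruelle's analyticity theorem [21]. Work in the diagonalizing basis, which changes $s_m$ by a bounded amount. Fix an integer $T$ so large that the first diagonal entry of $\wedge^mM(n+T,n)$ is always at least four times every other entry.

Split $W=(W^1,W^\perp)$ into its first coordinate and the rest. If $\sigma'$ is small enough, each such block with kicks $I+z\Xi_i$, $|z|\le\sigma'$, preserves the cone

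$$\{W\ne0:\ |W^\perp|\le|W^1|\}.$$

Let $F(z)$ be a product of consecutive blocks and $f(z)$ its upper left entry. The first coordinate of $F(z)(1,W^\perp)$ is nonzero whenever $|W^\perp|\le1$. Hence $f(z)\ne0$, and that coordinate has modulus at most $2|f(z)|$. Cone invariance now gives $\|F(z)\|\le C|f(z)|$.

Since $\log|f|$ is harmonic, phase invariance gives $\langle\log|f(\sigma)|\rangle=\log|f(0)|$. Thus $\langle\log\|F(\sigma)\|\rangle\le\log\|F(0)\|+\log C$. A final incomplete block contributes a bounded amount. ∎

### A.4. The Lyapunov spectrum

We now prove Theorem 2. Since $\dot\Lambda$ is bounded and $\Lambda_m=S_m-S_{m-1}$, it suffices to estimate $S_m(N)/N$ for integer $N$. Write

$$s_m(y,T)=s_m(M_y(T)),\qquad\bar s_m(T)=\frac1T\int s_m(y,T)\,d\nu(y).$$

By (1), $\bar s_m(T)\to\Gamma_m$ and $p(T)\to0$.

*Part (b).* Section A.1 and the proof of (4) apply with variable amplitudes. The bound in (A.6) becomes $4.2\,d^{3/2}\varepsilon_n/\sigma_{n+1}$, and $b$ becomes $O(\log N)$. Taking $\delta=N^{-2}$, we find that almost surely

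$$S_m(N)=\langle s_m(M^\sigma(N,0))\rangle+o(N).$$

By Lemma (i), the expectation is at least $s_m(y,N)=N\Gamma_m+o(N)$.

For the reverse inequality, fix an integer $T$ and cut $[0,N]$ at the points $\tau+jT$. Use subadditivity and average over $\tau\in[0,T)$. Since $\sigma_n\to0$, we obtain, uniformly in the kicks,

$$s_m(M^\sigma(N,0))\le\frac1T\int_0^Ns_m(x(t),T)\,dt+o(N).$$

By Birkhoff's theorem the right side is $N\bar s_m(T)+o(N)$ for almost every $y$. Letting $T\to\infty$ proves (b).

*Part (a).* By (4), almost surely $\limsup_N|S_m(N)/N-\Gamma^\sigma_m(N)|\le5d^{3/2}\sqrt\varepsilon$. It remains to estimate $\Gamma^\sigma_m(N)$ for small $\varepsilon$. We use good and bad blocks of logarithmic length and a concavity argument, as in [13, 14]. We also use the avalanche principle and scale comparison of Goldstein and Schlag [22] (see also [23]), deriving the forms we need. Constants depend only on $v,\nu,\alpha$.

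**The blocks.** Gronwall's inequality provides a constant $K$ such that the following hold for $T\ge1$, $T'\in\{T,2T\}$, $\sigma\le e^{-KT}$ and all $i$:

- The function $s_i(\cdot,T')$ is $e^{KT}$-Lipschitz.
- Both $s_i(M(t+T',t))$ and $s_i(M^\sigma(t+T',t))$ are within $\sigma e^{KT}$ of $s_i(x(t),T')$.

Define $T$ by $e^{-(K+1)T}=\varepsilon^{\min(\alpha,1/2)}$. Then $b=O(T)$, and both $\sigma e^{KT}$ and $\varepsilon^\alpha e^{KT}$ are at most $e^{-T}$.

For $\tau\in[0,T)$ put $t_j=\tau+jT$, $y_j=x(t_j)$ and $r=\lfloor N/T\rfloor-1$. Averaging $r^{-1}\sum_{j<r}f(y_j)$ over $\tau$ gives the time average of $f$ on $[0,rT]$. If $f$ is bounded and $O(e^{KT})$-Lipschitz, then by (7) this average is $\int f\,d\nu+O(e^{-T})$ for large $N$. Subadditivity therefore gives, for every $m$,

$$\limsup_N\Gamma^\sigma_m(N)\le\bar s_m(T)+O(e^{-T}). \tag{A.8}$$

Fix $\gamma\in(0,1]$ such that every nonzero difference $\lambda_i-\lambda_{i+1}$ is at least $100\gamma$. Call $j$ *good* if

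$$|s_i(y_j,T')-T'\Gamma_i|\le2\gamma T'\quad\text{for all $i$ and $T'=T,2T$},$$

and *bad* otherwise. The function

$$\min\Big\{1,\ \max_{i,T'}\big(|s_i(y,T')-T'\Gamma_i|-\gamma T'\big)_+\Big\}$$

is $e^{KT}$-Lipschitz. It equals 1 at each bad $y_j$ once $\gamma T\ge1$. So the fraction of bad indices, averaged over $\tau$, is at most $p(T)+p(2T)+O(e^{-T})$ for large $N$.

**Runs of good blocks.** Call $m$ a *gap index* if $\lambda_m>\lambda_{m+1}$ or $m=d$, and fix such an $m$. Let $A_j$ be the $m$th exterior power of the transition matrix on $[t_j,t_{j+1})$, either with or without kicks. For good $j$ and large $T$, the singular value decomposition gives

$$A_j/\|A_j\|=u_ja_j+R_j,\qquad\|R_j\|\le\kappa:=e^{-90\gamma T},$$

with a unit column $u_j$ and a unit row $a_j$. Indeed, the ratio of the second singular value to the first is $\exp(s_{m+1}+s_{m-1}-2s_m)$, and $R_j=0$ if $m=d$. If $j+1$ is good as well, then

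$$\theta_j:=\frac{\|A_{j+1}A_j\|}{\|A_{j+1}\|\,\|A_j\|}\ge e^{-10\gamma T},\qquad\big||a_{j+1}u_j|-\theta_j\big|\le2\kappa .$$

Put $\rho=e^{-40\gamma T}$ and $\ell_j^\pm(w)=|a_jw|\pm\rho|w|$. For $w'=A_jw/\|A_j\|$ we have

$$\big||a_{j+1}w'|-\theta_j|a_jw|\big|\le3\kappa|w|,\qquad|w'|\le|a_jw|+\kappa|w| .$$

Since $4\kappa\le\rho(\theta_j-\rho)$, it follows that

$$\ell^+_{j+1}(w')\le(\theta_j+\rho)\,\ell^+_j(w),\qquad\ell^-_{j+1}(w')\ge(\theta_j-\rho)\,\ell^-_j(w).$$

Iterate these inequalities along a run of $n$ consecutive good indices. For the upper bound use $\rho|w|\le\ell_j^+(w)\le2|w|$. For the lower bound start from $w=a_j^*$ at the first index and use $\ell^-_j(w)\le|w|$.

Put $f=s_m(\cdot,2T)-s_m(\cdot,T)$. Then $\log(\theta_j\|A_{j+1}\|)=f(y_j)+O(e^{-T})$. Both $f$ and $\log\|A_j\|$ are $O(T)$, so the product over the run satisfies

$$\log\Big\|\prod_jA_j\Big\|=\sum_jf(y_j)+O\big(T+ne^{-\gamma T}\big). \tag{A.9}$$

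**Joining the runs.** Divide $[0,N]$ into maximal good runs, single bad blocks and two end intervals. If there are $n_{\rm bad}$ bad indices, there are at most $2n_{\rm bad}+3$ pieces. Each bad block and each end interval contributes $O(T)$.

For an upper bound, use subadditivity and (A.9) with kicks. For a lower bound, use (A.7) and (A.9) without kicks. Rounding the cut points to integers costs $O(1)$ each, and $b=O(T)$. Together these give

$$N\Gamma^\sigma_m(N)=\sum_{j<r}f(y_j)+O\big(T(n_{\rm bad}+1)+re^{-\gamma T}\big).$$

Average over $\tau$ and put $D_m(T)=2\bar s_m(2T)-\bar s_m(T)$. Then

$$\limsup_N|\Gamma^\sigma_m(N)-D_m(T)|=O\big(p(T)+p(2T)+e^{-\gamma T}\big). \tag{A.10}$$

As $\varepsilon\to0$ we have $T\to\infty$ and $D_m(T)\to\Gamma_m$. This proves convergence at gap indices.

Any other $m$ is a convex combination of two consecutive gap indices $m'<m''$, where $m'=0$ is allowed and $D_0=0$. The sequence $s_i(A)$ is concave in $i$, and the pieces above do not depend on $m$. The lower bound in (A.10) therefore holds for $m$ with $D_m$ replaced by the same convex combination of $D_{m'}$ and $D_{m''}$. This combination tends to $\Gamma_m$, because $\Gamma_i$ is affine for $m'\le i\le m''$. Together with (A.8), this proves $\omega(\varepsilon)\to0$.

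**The rate.** Suppose every $m\le k$ is a gap index and $p(T)\le Ce^{-cT}$. Along exact orbits, (A.9) holds for every large $T$. Apply it to $2n$ consecutive blocks on the orbit of a $\nu$-distributed point. All of them are good outside a set of measure $O(ne^{-cT})$. Integrating gives

$$\bar s_m(2nT)=D_m(T)+O\big(1/n+ne^{-cT}+e^{-\gamma T}\big).$$

Using $n$ blocks of length $2T$ gives the same formula with $D_m(2T)$. The choice $n=\lceil e^{cT/2}\rceil$ yields $|D_m(2T)-D_m(T)|=O(e^{-c'T})$ for some $c'>0$. Summing over $T,2T,4T,\dots$ gives $|D_m(T)-\Gamma_m|=O(e^{-c'T})$. Since $T$ is proportional to $\log(1/\varepsilon)$, (A.10) gives the stated power of $\varepsilon$. ∎
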